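\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SK}{\mathcal{S}_K}
\newcommand{\wto}{\rightharpoonup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Type II solutions at all times]{Type II solutions of the focusing energy-critical nonlinear Schr\"odinger equation: bubbles at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $iu_t+\Delta u=-|u|^{4/(d-2)}u$ that have bounded kinetic energy and do not scatter. No symmetry or smallness is assumed. In every dimension $d\geq3$, including three and four, we prove that such a solution concentrates the fraction $2/d$ of the kinetic energy of the ground state along \emph{every} sequence of times tending to the blowup time, on a scale smaller than the parabolic one. This rules out the alternation between concentration and dispersion that Killip and Visan left open. We also show that each bubble, along any sequence of times, is a time slice of a global non-radiative weak solution. In dimension six the number of bubbles is bounded, they have finite mass, and together with one free wave they describe the solution up to an error that vanishes in the energy norm.
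\end{abstract}

\maketitle

\section{Introduction}

Our subject is the large-data behaviour of the equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad u(0)=u_0\in\dot H^1(\R^d),\qquad F(u)=-|u|^{\frac4{d-2}}u,
\end{equation}
where $d\geq3$. Put $2^*=\frac{2d}{d-2}$. The flow conserves the scale-invariant energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1{2^*}\|u\|_{2^*}^{2^*}.
\]
Unless it is called weak, a solution is a strong one, as constructed by Cazenave and Weissler \cite{CW}. It is continuous in $\dot H^1$, and its scattering size
\[
S_I(u)=\int_I\int_{\R^d}|u|^{\frac{2(d+2)}{d-2}}\,dx\,dt
\]
is finite on compact subintervals $I$ of its lifespan.

The ground state $W(x)=(1+\frac{|x|^2}{d(d-2)})^{-(d-2)/2}$ is a stationary solution, and $E(W)=\frac1d\|\nabla W\|_2^2$. Below it the dynamics are understood.

\begin{theorem}[Scattering below the ground state]\label{T:thr}
Let $d\geq3$. If $E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$, then the solution to \eqref{nls} is global and $S_\R(u)<\infty$.
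\end{theorem}

Kenig and Merle \cite{KM} proved this for radial data when $d=3,4,5$. For general data it is due to Killip and Visan \cite{KV} when $d\geq5$, to Dodson \cite{D} when $d=4$, and to Su and Zhao \cite{SZ} when $d=3$. We are interested in solutions of arbitrary size.

\begin{definition}[Type II solution]
A solution $u$ on $[0,T)$, where $0<T\leq\infty$, is of \emph{type II} if
\[
K:=\sup_{0\leq t<T}\|\nabla u(t)\|_2<\infty\quad\text{and}\quad S_{[0,T)}(u)=\infty.
\]
We set $\ell(t)=T-t$ if $T<\infty$ and $\ell(t)=t$ if $T=\infty$.
\end{definition}

Nontrivial examples are constructed in \cite{CH,J,JLX,OP}. The soliton resolution conjecture predicts that a type II solution splits into a free wave and finitely many rescaled solitary waves. Chung and Han \cite{CH} showed that, when $d=3$, the shapes that appear can depend on the sequence of times considered. It is therefore natural to ask what happens along an arbitrary sequence $t_n\to T$.

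The large-data results we know of for \eqref{nls} concern well-chosen sequences. Killip and Visan \cite[Theorem~1.11]{KV} proved for $d\geq5$ that, along some sequence, the kinetic energy of $W$ concentrates in balls whose radius is large compared with $\ell(t_n)^{1/2}$. Duyckaerts, Kenig, and Merle \cite{DKM} obtained, for $d=3,4,5$ and along some sequence, a weak limit that generates a solution with precompact orbit modulo symmetries. Concentration along all sequences is asserted for radial solutions in \cite[Corollary~5.18]{KM}. Killip and Visan report in \cite[Remark~10.2]{KV} that they could not verify that claim, because the solution might disperse and refocus infinitely often. An argument of Keraani \cite{K2} excludes this only when $K^2<2\|\nabla W\|_2^2$. Our first theorem excludes it in general.

\begin{theorem}[Concentration at every time]\label{T:conc}
Let $d\geq3$ and let $u$ be a type II solution. For every $\delta>0$,
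\[
\liminf_{t\to T}\ \sup_{x_0\in\R^d}\int_{|x-x_0|\leq\delta\ell(t)^{1/2}}|\nabla u(t,x)|^2\,dx\ \geq\ \tfrac2d\|\nabla W\|_2^2.
\]
\end{theorem}

Next we describe the objects that concentrate.

\begin{definition}[Non-radiative weak solution]
A bounded, weakly continuous map $U:\R\to\dot H^1$ is a \emph{non-radiative weak solution} if $iU_t+\Delta U=F(U)$ in the sense of distributions and $e^{-it\Delta}U(t)\wto0$ in $\dot H^1$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

Stationary solutions have this property, and so do their Galilei boosts when these have finite energy. Let $G$ be the group of unitary maps
\[
g\phi(x)=\lambda^{-\frac{d-2}2}\phi\bigl(\lambda^{-1}(x-x_0)\bigr),\qquad \lambda\in2^{\mathbb Z},\quad x_0\in\R^d,
\]
on $\dot H^1$. We call $\lambda$ the scale of $g$. Two sequences $g_n$, $g_n'$ in $G$ are \emph{orthogonal} if their parameters obey
\[
\frac{\lambda_n}{\lambda_n'}+\frac{\lambda_n'}{\lambda_n}+\frac{|x_n-x_n'|^2}{\lambda_n\lambda_n'}\to\infty.
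\]

\begin{theorem}[All bubbles are non-radiative]\label{T:bubbles}
Let $d\geq3$ and let $u$ be a type II solution. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+$ as $t\to T$. Every sequence $t_n\to T$ has a subsequence for which there exist $J^*\in\{1,2,\dots,\infty\}$, non-radiative weak solutions $U^j$ with $U^j(0)\neq0$, and pairwise orthogonal sequences $g_n^j\in G$ with scales $\lambda_n^j=o(\ell(t_n)^{1/2})$, such that
\begin{equation}\label{decomp}
u(t_n)=e^{it_n\Delta}u_++\sum_{j=1}^Jg_n^jU^j(0)+r_n^J,\qquad \lim_{J\to J^*}\limsup_{n\to\infty}\|r_n^J\|_{2^*}=0.
\end{equation}
Moreover, $\sum_j\|\nabla U^j(0)\|_2^2\leq K^2$ and $\|\nabla U^1(0)\|_2^2>\frac2d\|\nabla W\|_2^2$.
\end{theorem}

In dimension six we can account for all of the energy.

\begin{theorem}[Resolution in the energy norm]\label{T:six}
Let $d=6$. In Theorem~\ref{T:bubbles}, the number $J^*$ is bounded in terms of $K$ alone, each $U^j$ belongs to $L^\infty_tH^1_x$, and $\|\nabla r_n^{J^*}\|_2\to0$.
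\end{theorem}

The model for this statement is a theorem of Tao \cite{T}. He proved the corresponding decomposition for global $H^1$-bounded solutions of mass-supercritical, energy-\emph{sub}critical equations with $d\geq5$. There the bubbles all have unit scale and there is no finite-time blowup.

These results fall short of soliton resolution. We do not prove that the $U^j$ are solitary waves, nor that they are strong solutions. For $d\neq6$ we do not bound the number of small bubbles, and we control the error only in $L^{2^*}$. For $d=6$, Theorem~\ref{T:six} reduces resolution along every sequence of times to the classification of non-radiative weak solutions of finite mass.

\subsection{Outline of the proofs}
A bubble may grow out of a much smaller scale, so a weak limit of rescaled solutions need not be the strong solution with the limiting data. We therefore work in a class of weak solutions that is closed under weak limits; see Section~\ref{S:weak}. The basic observation is that each frequency component of the nonlinearity disperses at the integrable rate $|t|^{-3/2}$, uniformly over this class and even when $d=3$. Hence scattering data pass to weak limits, and waves produced in the past cannot refocus in the distant future. This gives Theorems~\ref{T:conc} and~\ref{T:bubbles} in Section~\ref{S:conc}.

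For Theorem~\ref{T:six} we pair the Duhamel integral over the future with that over the past. This is the double Duhamel argument of \cite{CKSTT,T}, which is also used in \cite{KV}. The new difficulty is that the error may be spread over many scales, each of which is visited by a bubble at some other time. In Section~\ref{S:dd} we show that the growth of the bubbles, measured on dyadic time scales, is summable in $\ell^{4/3}$, whereas the pairing only requires $\ell^2$. The resulting estimate yields a size gap and finite mass for non-radiative solutions in Section~\ref{S:nr}, and strong convergence in Section~\ref{S:strong}.

\section{Notation and known results}

\subsection{Notation}
Implicit constants may depend on $d$ and $K$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\dot H^1$ and $(\cdot,\cdot)$ for that of $L^2$. The letters $k,L,M,N,R$ denote dyadic numbers. The Littlewood--Paley operator $P_{\leq N}$ has a smooth symbol that equals $1$ for $|\xi|\leq N$ and vanishes for $|\xi|\geq\frac{11}{10}N$. We put $P_N=P_{\leq N}-P_{\leq N/2}$, $P_{>N}=1-P_{\leq N}$, $u_N=P_Nu$, and so on. Finally, $\mathcal D$ is the space of functions whose Fourier transform lies in $C_c^\infty(\R^d\setminus\{0\})$.

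\subsection{Linear estimates}
We use Bernstein's inequalities and the dispersive estimate
\[
\|e^{it\Delta}\phi\|_{r'}\lesssim|t|^{-d(\frac1r-\frac12)}\|\phi\|_r,\qquad 1\leq r\leq2.
\]
We also need the bilinear Strichartz estimate, which originates in \cite{B}; see \cite{CKSTT,V}. For $d=6$ and $k\leq L$ it reads
\begin{equation}\label{bil}
\|e^{it\Delta}h_k\,e^{it\Delta}\phi_L\|_{L^2(\R\times\R^6)}\lesssim k^{5/2}L^{-1/2}\|h_k\|_2\|\phi_L\|_2.
\end{equation}

\subsection{Concentration compactness}

\begin{lemma}[Profile decomposition, \cite{G}]\label{L:G}
Let $h_n$ be bounded in $\dot H^1$. Along a subsequence, there exist $J^*\in\{0,1,\dots,\infty\}$, nonzero $\phi^j$, and pairwise orthogonal $g_n^j\in G$ such that $(g_n^j)^{-1}h_n\wto\phi^j$ and
\[
\lim_{J\to J^*}\limsup_{n\to\infty}\Bigl\|h_n-\sum_{j\leq J}g_n^j\phi^j\Bigr\|_{2^*}=0.
\]
In particular, if $g_n^{-1}h_n\wto0$ for every sequence $g_n\in G$, then $\|h_n\|_{2^*}\to0$.
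\end{lemma}

The next lemma combines Keraani's decomposition \cite{K1} with stability theory. It is the content of \cite[Lemmas~2.9, 2.10, 3.2, and~10.1]{KV}, whose proofs apply to all $d\geq3$. We regard the scattering size on an interval as infinite if the solution does not exist on all of it.

\begin{lemma}[A profile responsible for blowup]\label{L:bad}
Let $u$ be a type II solution and let $t_n\to T$. Along a subsequence, there exist $\phi\in\dot H^1$, $g_n\in G$, and times $\sigma_n$ with either $\sigma_n\equiv0$ or $\sigma_n\to\pm\infty$, such that
\[
e^{-i\sigma_n\Delta}g_n^{-1}u(t_n)\wto\phi
\]
and the solutions $v_n$ with data $g_ne^{i\sigma_n\Delta}\phi$ obey $S_{[0,T-t_n)}(v_n)\to\infty$.
\end{lemma}

\section{Weak solutions}\label{S:weak}

Let $\SK$ be the class of weakly continuous maps $u:\R\to\dot H^1$ with $\sup_t\|\nabla u(t)\|_2\leq K$ that solve
\[
iu_t+\Delta u=f,\qquad f(t):=1_I(t)F(u(t)),
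\]
in the sense of distributions for some interval $I$. This class is invariant under translations and scaling. Note that $u_t$ is bounded in $\dot H^{-1}$.

\begin{lemma}[Scattering data]\label{L:data}
For $u\in\SK$, the weak limits $u_\pm$ of $e^{-it\Delta}u(t)$ as $t\to\pm\infty$ exist. For $\phi\in\mathcal D$ and $t\geq1$,
\begin{align}
|\langle e^{\mp it\Delta}u(\pm t)-u_\pm,\phi\rangle|&\lesssim_\phi t^{-1/2},\label{tail}\\
|\langle e^{it\Delta}(u(0)-u_-),\phi\rangle|&\lesssim_\phi t^{-1/2},\label{nofocus}
\end{align}
uniformly in $u\in\SK$.
\end{lemma}

\begin{proof}
Let $\frac1q=\frac12-\frac1{2d}$ and $\frac1r=\frac1q+\frac2d=\frac12+\frac3{2d}$, so that $r\geq1$. At a fixed time, interpolation between $L^2$ and $L^{2^*}$ gives $\|u(\cdot+h)-u\|_q\lesssim|h|^{1/2}$. Since $|u|^{4/(d-2)}$ is bounded in $L^{d/2}$, it follows that $\|f(\cdot+h)-f\|_r\lesssim|h|^{1/2}$. The kernel of $P_N$ has mean zero, so $\|f_N\|_r\lesssim N^{-1/2}$. The dispersive estimate now gives
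\[
|\langle e^{i\sigma\Delta}f(s),\phi\rangle|\lesssim_\phi(1+|\sigma|)^{-3/2}\qquad\text{for all }s,\sigma\in\R.
\]
All the claims follow by integrating $\partial_s[e^{-is\Delta}u(s)]=-ie^{-is\Delta}f(s)$ and using the density of $\mathcal D$. In \eqref{nofocus} the integral is over $s\leq0$, so $\sigma=t-s\geq t$.
\end{proof}

We say that $u_n\wto U$ \emph{in $\SK$} if $u_n(t)\wto U(t)$ for every $t$ and $1_{I_n}\to1_I$ almost everywhere.

\begin{lemma}[Weak compactness]\label{L:weak}
Every sequence $u_n\in\SK$ has a subsequence that converges in this sense to some $U\in\SK$. Along it, $(u_n)_\pm\wto U_\pm$.
\end{lemma}

\begin{proof}
The bound on $\partial_tu_n$ and the Arzel\`a--Ascoli theorem give a weakly continuous limit $U$. We may assume that the endpoints of $I_n$ converge in $[-\infty,\infty]$. By Rellich's theorem, $F(u_n(t))\to F(U(t))$ in $L^1_{\mathrm{loc}}$ for each $t$, so the equation passes to the limit. The last claim follows from the uniformity in \eqref{tail}.
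\end{proof}

\begin{lemma}[Relative mass]\label{L:mass}
Let $u\in\SK$, let $\zeta(t)=e^{it\Delta}\zeta_0$ with $\zeta_0\in\dot H^1$, and put $v=u-\zeta$. If $v(t_0)\in L^2$ for some $t_0$, then $\|v(t)\|_2^2$ is finite and locally Lipschitz on $\R$, with
\[
\Bigl|\frac d{dt}\|v\|_2^2\Bigr|\leq2\int|u|^{\frac4{d-2}}|\zeta||v|\,dx.
\]
In particular, the mass of $u$ is conserved, and $u(t_0)=0$ implies $u\equiv0$.
\end{lemma}

\begin{proof}
We have $v(t)-v(t_0)\in\dot H^1\cap\dot H^{-1}\subset L^2$. Thus $v\in L^\infty_{\mathrm{loc}}H^1$ and $v_t\in L^\infty H^{-1}$, which justifies $\frac d{dt}\|v\|_2^2=2\operatorname{Im}(f,v)$. Now use $\operatorname{Im}(u\bar v)=\operatorname{Im}(\zeta\bar v)$. For the final assertions take $\zeta=0$.
\end{proof}

\section{Concentration and bubbles}\label{S:conc}

Fix a type II solution $u$ and a sequence $t_n\to T$. If $T<\infty$, then $u(t)$ has a weak limit as $t\to T$, because $u_t$ is bounded in $\dot H^{-1}$. We extend $u$ by the free flow to $t<0$ and, when $T<\infty$, to $t\geq T$. The extension belongs to $\SK$, with $I=[0,T)$ and $u_-=u_0$. Its datum $u_+$ is the one in Theorem~\ref{T:bubbles}.

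Given $g_n\in G$ with scales $\lambda_n$, the rescaled solutions
\begin{equation}\label{resc}
u_n(t)=g_n^{-1}u(t_n+\lambda_n^2t)
\end{equation}
lie in $\SK$, and $(u_n)_\pm=g_n^{-1}e^{it_n\Delta}u_\pm$. Call $g_n$ \emph{escaping} if $g_n^{-1}e^{it_n\Delta}h\wto0$ for every $h\in\dot H^1$. If $T=\infty$, every sequence is escaping, since $\|e^{it_n\Delta}h\|_{2^*}\to0$. If $T<\infty$, every sequence orthogonal to the identity is escaping.

\begin{lemma}[Limits do not radiate]\label{L:limit}
Suppose $g_n$ is escaping and $g_n^{-1}u(t_n)\wto\phi\neq0$. Then $\lambda_n^2=o(\ell(t_n))$, and $\phi=U(0)$ for a non-radiative weak solution $U\in\SK$.
\end{lemma}

\begin{proof}
Let $U$ be any subsequential limit of \eqref{resc}, and let $I$ be its interval. Then $U(0)=\phi$, and $U_\pm=0$ by Lemma~\ref{L:weak}. If $\sup I$ were finite, we would have $U(t)=e^{it\Delta}U_+=0$ for large $t$, and hence $U\equiv0$ by Lemma~\ref{L:mass}. The same reasoning applies to $\inf I$. So $I=\R$, which means that $t_n/\lambda_n^2$ and $(T-t_n)/\lambda_n^2$ tend to infinity along the subsequence. Since the subsequence was arbitrary, they do so along the whole sequence.
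\end{proof}

\begin{proposition}[A large bubble is always present]\label{P:large}
Along a subsequence, there is an escaping sequence $g_n$ such that $g_n^{-1}u(t_n)\wto\phi$ with $\|\nabla\phi\|_2^2>\frac2d\|\nabla W\|_2^2$.
\end{proposition}

\begin{proof}
Take $\phi$, $g_n$, $\sigma_n$, and $v_n$ from Lemma~\ref{L:bad}. Clearly $\phi\neq0$.

If $\sigma_n\to+\infty$, the free evolution of $v_n(0)$ has scattering size $o(1)$ on $[0,\infty)$. The local theory then bounds $S_{[0,\infty)}(v_n)$, a contradiction.

Suppose $\sigma_n\to-\infty$, and define $u_n$ by \eqref{resc}. Then $\phi$ is the weak limit of
\[
e^{i|\sigma_n|\Delta}\bigl[u_n(0)-(u_n)_-\bigr]+g_n^{-1}e^{i(t_n+\lambda_n^2|\sigma_n|)\Delta}u_0.
\]
The first term tends weakly to zero by \eqref{nofocus}. For the second, we may assume that $\lambda_n\to0$, that $\lambda_n\to\infty$, or that $\lambda_n$ is constant. In the first two cases it tends weakly to zero, because the $\dot H^1$ norm of its restriction to any fixed frequency annulus tends to zero. In the third case $t_n+\lambda_n^2|\sigma_n|\to\infty$, so it tends to zero in $L^{2^*}$. Thus $\phi=0$, again a contradiction.

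Therefore $\sigma_n\equiv0$. The solution $v$ with data $\phi$ satisfies
\[
S_{[0,(T-t_n)/\lambda_n^2)}(v)\to\infty.
\]
If $T<\infty$, this forces $\lambda_n^2\lesssim_\phi T-t_n\to0$. So $g_n$ is escaping, whether $T$ is finite or not. Finally, if $\|\nabla\phi\|_2^2\leq\frac2d\|\nabla W\|_2^2=2E(W)$, then $\phi$ satisfies the hypotheses of Theorem~\ref{T:thr} and $S_\R(v)<\infty$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conc}]
Choose $t_n\to T$ that realizes the limit inferior. Take $g_n$ and $\phi$ from Proposition~\ref{P:large}, and let $x_n$ be the centres of $g_n$. By Lemma~\ref{L:limit}, $\delta\ell(t_n)^{1/2}/\lambda_n\to\infty$. Rescaling and weak lower semicontinuity give
\[
\liminf_{n\to\infty}\int_{|x-x_n|\leq\delta\ell(t_n)^{1/2}}|\nabla u(t_n)|^2\,dx\geq\|\nabla\phi\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bubbles}]
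Pass to the subsequence of Proposition~\ref{P:large}, and apply Lemma~\ref{L:G} to $h_n=u(t_n)-e^{it_n\Delta}u_+$. If $T<\infty$, then $h_n\wto0$, so each $g_n^j$ is orthogonal to the identity. Thus in all cases $g_n^j$ is escaping and $(g_n^j)^{-1}u(t_n)\wto\phi^j$. Orthogonality gives $\sum_j\|\nabla\phi^j\|_2^2\leq K^2$. Lemma~\ref{L:limit} provides the solutions $U^j$ and the bound on the scales.

The sequence $g_n$ of Proposition~\ref{P:large} satisfies $g_n^{-1}h_n\wto\phi\neq0$, so it cannot be orthogonal to every $g_n^j$. Hence $\phi\in G\phi^j$ for some $j$, which we relabel as $j=1$.
\end{proof}

\section{The double Duhamel estimate}\label{S:dd}

From now on $d=6$. Thus $2^*=3$, $F(z)=-|z|z$, and the real derivative $F'$ is Lipschitz. For $u\in\SK$ we write
\[
w^\pm[u]=u(0)-u_\pm=i\int_0^{\pm\infty}e^{-is\Delta}f(s)\,ds,
\]
where the integrals converge weakly. We let $G$ act on $L^2(\R^6;\C^6)$ in the way it acts on gradients.

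\begin{proposition}[Splitting of the Duhamel integrals]\label{P:split}
For every $\eta>0$ there are $C_\eta<\infty$ and maps $\Psi^\pm:\SK\to\dot H^1$ and $X^\pm,Y^\pm:\SK\to L^2(\R^6;\C^6)$ such that
\begin{equation}\label{split}
\nabla w^\pm=\nabla\Psi^\pm+X^\pm+Y^\pm
\end{equation}
and, with $\eps=\|\nabla u(0)\|_2$,
\begin{equation}\label{bounds}
\|\nabla\Psi^\pm\|_2+\|\Delta\Psi^\pm\|_{3/2}\leq C_\eta\eps^2,\qquad\|X^\pm\|_2\leq\eta\eps,\qquad|(Y^+,Y^-)|\leq\eta\eps^2.
\end{equation}
These maps commute with spatial translations and dyadic rescalings. They send sequences that converge weakly in $\SK$ to weakly convergent sequences, with the corresponding limits.
\end{proposition}

The bounds involve the size of $u$ at time zero only, although $u$ may have size $K$ at other times. If $\eps=0$, then $u\equiv0$ by Lemma~\ref{L:mass}, so we assume $\eps>0$.

\subsection{Growth of the bubbles}
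Define the frequency envelope
\[
c_N=\sum_{L\leq N}\Bigl(\frac LN\Bigr)^{1/2}\|\nabla u_L(0)\|_2+\sum_{L>N}\frac NL\|\nabla u_L(0)\|_2.
\]
It obeys $\sum c_N^2\lesssim\eps^2$ and $2^{-1/2}c_N\leq c_{2N}\leq2c_N$. Define also
\[
\mu(\tau)=\sup_{|t|\leq\tau}\|u(t)-e^{it\Delta}u(0)\|_2,\qquad\beta_N=N\mu(N^{-2}),\qquad\gamma_N=c_N+\beta_N.
\]

\begin{lemma}[Improved summability]\label{L:beta}
If $\tau L^2c_L\leq1$, then $\mu(\tau)\lesssim c_L/L$. Consequently,
\[
\sum_N\beta_N^{4/3}+\sum_N\gamma_N^2\lesssim\eps^2.
\]
\end{lemma}

\begin{proof}
Let $\zeta=e^{it\Delta}u_{\leq L}(0)$ and $v=u-\zeta$. By Bernstein,
\[
\|v(0)\|_2\lesssim c_L/L,\qquad\|\zeta(t)\|_\infty\lesssim L^2c_L,\qquad\|\zeta(t)\|_4^2\lesssim Lc_L^2.
\]
Lemma~\ref{L:mass} and $|u|\leq|v|+|\zeta|$ give
\[
\Bigl|\frac d{dt}\|v\|_2^2\Bigr|\lesssim L^2c_L\|v\|_2^2+Lc_L^2\|v\|_2.
\]
By Gronwall's inequality, $\|v(t)\|_2\lesssim c_L/L$ when $|t|L^2c_L\leq1$. This proves the first claim.

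When $L$ doubles, $L^2c_L$ is multiplied by a factor between $2^{3/2}$ and $8$. So for each $N$ there is an $L$ with $L^2c_L\leq N^2<8L^2c_L$, and each $L$ serves at most two values of $N$. The first claim gives
\[
\beta_N\lesssim Nc_L/L\lesssim c_L^{3/2}.
\]
Hence $\sum\beta_N^{4/3}\lesssim\eps^2$. As $\beta_N\lesssim1$, also $\sum\beta_N^2\lesssim\eps^2$.
\end{proof}

\begin{lemma}[The nonlinearity at one frequency]\label{L:non}
Put
\[
b_k(t)=\sum_{L\leq k}(L/k)^{1/2}\|\nabla u_L(t)\|_2+k\|u_{>k}(t)\|_2.
\]
Then $b_k(t)\lesssim\min\{1,\,c_k+k\mu(|t|)\}$ and $\|f_k(t)\|_{3/2}+k^{-1}\|f_k(t)\|_2\lesssim b_k(t)^2$.
\end{lemma}

\begin{proof}
The first bound follows by comparing $u(t)$ with $e^{it\Delta}u(0)$. For the second, Bernstein gives
\[
\|u_{\leq k}\|_4+\|\nabla u_{\leq k}\|_{12/5}\lesssim k^{1/2}b_k,\qquad\|u_{\leq k}\|_6\lesssim kb_k.
\]
Since $F(u)=F(u_{\leq k})+O(|u_{\leq k}||u_{>k}|)+O(|u_{>k}|^2)$, we obtain
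\[
\|f_k\|_{3/2}\lesssim k^{-1}\|u_{\leq k}\|_4\|\nabla u_{\leq k}\|_{12/5}+\|u_{\leq k}\|_6\|u_{>k}\|_2+k^2\|u_{>k}\|_2^2\lesssim b_k^2.
\]
One more use of Bernstein gives the $L^2$ bound.
\end{proof}

\subsection{Proof of Proposition~\ref{P:split}}
Let $M\geq R\geq1$ be parameters, and put $J_N^\pm=\pm((2N)^{-2},N^{-2}]$. For $s\in J_N^\pm$ write
\[
\nabla f=1_IF'(u_{\leq RN})\nabla u+H,\qquad H=1_I\bigl[F'(u)-F'(u_{\leq RN})\bigr]\nabla u.
\]
Define
\begin{align*}
\Psi^\pm&=i\sum_N\int_0^{\pm N^{-2}}e^{-is\Delta}f_{MN}(s)\,ds,\\
X^\pm&=\pm i\sum_N\int_{J_N^\pm}e^{-is\Delta}P_{>MN}\bigl[1_IF'(u_{\leq RN})\nabla u\bigr]\,ds,\\
Y^\pm&=\pm i\sum_N\int_{J_N^\pm}e^{-is\Delta}P_{>MN}H(s)\,ds.
\end{align*}
The part of $f(s)$ that enters $\Psi^\pm$ for $s\in J_N^\pm$ is exactly $P_{\leq MN}f(s)$. So \eqref{split} holds when tested against $\mathcal D$. Once $\nabla\Psi^\pm$ and $X^\pm$ are known to lie in $L^2$, the same follows for $Y^\pm$.

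\emph{The term $\Psi^\pm$.} For $|s|\leq N^{-2}$ we have $b_{MN}(s)\lesssim M\gamma_N$. For these $s$, the operator $e^{-is\Delta}$ is bounded on $L^{3/2}$ functions of frequency $\sim MN$, with norm depending only on $M$. Sobolev embedding and Lemmas~\ref{L:beta} and~\ref{L:non} give
\begin{equation}\label{Psi}
\|\nabla\Psi^\pm\|_2\lesssim\|\Delta\Psi^\pm\|_{3/2}\lesssim_M\sum_N\gamma_N^2\lesssim\eps^2.
\end{equation}

\emph{The term $X^\pm$.} For $k\leq RN$ and $|s|\leq N^{-2}$ we have $b_k(s)^2\lesssim b_k(s)\lesssim_R(N/k)^{1/2}\gamma_N$. Therefore
\[
\sum_{k\leq RN}k^{5/2}\Bigl(\|u_k(0)\|_2+\int_{|s|\leq N^{-2}}\|f_k(s)\|_2\,ds\Bigr)\lesssim_RN^{3/2}\gamma_N.
\]
Write each $u_k$ by Duhamel's formula, and apply \eqref{bil} and Minkowski's inequality. For $L>MN$ and $\phi\in L^2$ this yields
\[
\|u_{\leq RN}\,e^{is\Delta}\phi_L\|_{L^2(J_N^\pm\times\R^6)}\lesssim_RN^{3/2}L^{-1/2}\gamma_N\|\phi_L\|_2.
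\]
Also $\|\nabla u\|_{L^2(J_N^\pm\times\R^6)}\lesssim N^{-1}$. By Cauchy--Schwarz and Schur's test,
\begin{equation}\label{X}
|(X^\pm,\phi)|\lesssim_R\sum_N\sum_{L>MN}\Bigl(\frac NL\Bigr)^{1/2}\gamma_N\|\phi_L\|_2\lesssim M^{-1/2}\eps\|\phi\|_2.
\end{equation}

\emph{The term $Y^\pm$.} For $s\in J_N^\pm$,
\[
\|H(s)\|_1\lesssim\|u_{>RN}(s)\|_2\lesssim\min\Bigl\{\frac1{RN},\ \frac{c_{RN}}{RN}+\frac{\beta_N}N\Bigr\}\leq\frac{\kappa_N}N,
\]
where $\kappa_N=R^{-1}c_{RN}+\min\{\beta_N,R^{-1}\}$. This is where the exponent $4/3$ is used:
\[
\sum_N\kappa_N^2\lesssim R^{-2}\sum_Nc_N^2+R^{-2/3}\sum_N\beta_N^{4/3}\lesssim R^{-2/3}\eps^2.
\]
If $s\in J_N^+$ and $s'\in J_{N'}^-$, then $|s-s'|\gtrsim\min\{N,N'\}^{-2}$. The dispersive estimate from $L^1$ to $L^\infty$ gives
\begin{equation}\label{Y}
|(Y^+,Y^-)|\lesssim\sum_{N,N'}\frac{\min\{N,N'\}^6}{(NN')^3}\kappa_N\kappa_{N'}\lesssim\sum_N\kappa_N^2\lesssim R^{-2/3}\eps^2.
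\end{equation}

To justify the first inequality, apply $Q=P_{\leq L}-P_{\leq1/L}$ to both factors. Then only finitely many large $N$ contribute. By \eqref{split}, \eqref{X}, and Lemma~\ref{L:data}, the partial sums over $N\geq N_0$ of the series for $QY^\pm$ are bounded in $L^2$ and converge weakly as $N_0\to0$. The estimate holds for these partial sums, uniformly in $L$, since $Q$ and $P_{>MN}$ are uniformly bounded on $L^1$. We pass to the limit in one factor at a time, and then let $L\to\infty$.

Choosing first $R$ and then $M$ large proves \eqref{bounds}.

\emph{Symmetry and continuity.} The formulae visibly commute with translations and dyadic rescalings. Let $u_n\wto U$ in $\SK$. All the sequences concerned are bounded, so it suffices to test against $\mathcal D$. For $w^\pm$, use Lemma~\ref{L:weak}. For $\Psi^\pm$, only finitely many terms contribute, and each equals
\[
P_{MN}\bigl[u_n(0)-e^{\mp iN^{-2}\Delta}u_n(\pm N^{-2})\bigr].
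\]
For $X^\pm$, the terms with $N$ large vanish, and the others are $O(N^{1/2})$ uniformly in $n$ by \eqref{X}. Each term converges by dominated convergence, since $\nabla u_n(s)\wto\nabla U(s)$ while $P_{\leq RN}u_n(s)\to P_{\leq RN}U(s)$ pointwise and boundedly. The claim for $Y^\pm$ now follows from \eqref{split}. \qed

\section{Non-radiative solutions}\label{S:nr}

Throughout this section $U\in\SK$ is a non-radiative weak solution, so that $w^+[U]=w^-[U]=U(0)$.

\begin{proposition}[Size gap]\label{P:gap}
There is $\eps_0=\eps_0(K)>0$ such that either $U\equiv0$ or $\|\nabla U(0)\|_2\geq\eps_0$.
\end{proposition}

\begin{proof}
Use Proposition~\ref{P:split} with $\eta=\frac1{10}$, and suppose $C_\eta\eps\leq\frac1{10}$. Then $\|Y^\pm-\nabla U(0)\|_2\leq\eps/5$, so
\[
\tfrac1{10}\eps^2\geq|(Y^+,Y^-)|\geq\bigl(1-\tfrac25-\tfrac1{25}\bigr)\eps^2.
\]
Thus $\eps=0$, and $U\equiv0$ by Lemma~\ref{L:mass}.
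\end{proof}

For almost periodic solutions whose frequency scale is bounded below, the next result is contained in \cite[Theorem~6.1]{KV}. Here we have neither compactness nor control of the scale.

\begin{proposition}[Finite mass]\label{P:fm}
We have $U\in L^\infty_tL^2_x$.
\end{proposition}

\begin{proof}
Put $A(L)=\|\nabla U_{\leq L}(0)\|_2$ and $\delta=\frac1{20}$. We first show that $A(L)\lesssim_UL^{1-\delta}$ for $L\leq1$.

Apply $P_{\leq N_0}$ to \eqref{split}. Only the terms with $MN\leq2N_0$ survive. Take $N_0$ so small that $c_L\leq R^{-2}$ for all $L\leq2N_0$. For the surviving terms, Lemma~\ref{L:beta} with $L=RN$ gives $\beta_N\lesssim R^{-1}c_{RN}\leq c_N$. Hence \eqref{Psi}, \eqref{X}, and \eqref{Y} hold for the projected terms with $\eps^2$ replaced by
\[
S=\sum_{L\leq2N_0}c_L^2.
\]
Given $\eta\in(0,1)$, choose $R$ and $M$ as before, and put $e=\eta S^{1/2}+C_\eta S$. Expanding the inner product of the projections of $Y^\pm$ gives
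\[
A(N_0)^2\leq\eta S+2eA(N_0)+e^2.
\]
Since $S\to0$ as $N_0\to0$, we conclude that for all sufficiently small $N_0$,
\[
A(N_0)\lesssim\eta^{1/2}S^{1/2}\lesssim\eta^{1/2}N_0B(N_0),\qquad\text{where }B(N_0)=\sum_{L\geq N_0}\frac{A(L)}L.
\]
This says that $B(N_0)-B(2N_0)\lesssim\eta^{1/2}B(N_0)$. For $\eta$ small, iteration gives $B(N_0)\lesssim_UN_0^{-\delta}$. Thus $A(L)+c_L\lesssim_UL^{1-\delta}$ for $L\leq1$.

It follows that $U(0)\in\dot H^{2\delta}$ and, by Lemma~\ref{L:beta}, that $\mu(\tau)\lesssim_U(1+\tau)^{\delta/2}$. Let $\frac1p=\frac12-\frac\delta3$. Then $e^{it\Delta}U(0)$ is bounded in $L^p$ by Sobolev embedding. Estimating $U(t)-e^{it\Delta}U(0)$ in $L^2\cap L^3$, we obtain
\[
\|F(U(t))\|_{p/2}=\|U(t)\|_p^2\lesssim_U(1+|t|)^\delta.
\]
Now pair the two Duhamel formulae for $U_N(0)$. For $N\leq1$, the Bernstein and dispersive estimates give
\[
\|U_N(0)\|_2^2\lesssim_U\int_0^\infty\!\!\int_0^\infty\min\Bigl\{N^2,\frac1{s+s'}\Bigr\}^{3-4\delta}(1+s)^\delta(1+s')^\delta\,ds\,ds'\lesssim N^{2-12\delta}.
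\]
So $U(0)\in L^2$, and the mass is conserved by Lemma~\ref{L:mass}.
\end{proof}

\section{Strong convergence}\label{S:strong}

We now prove Theorem~\ref{T:six}, in the notation of Section~\ref{S:conc}. Propositions~\ref{P:gap} and~\ref{P:fm} show that $J^*\leq K^2/\eps_0^2$ and $U^j\in L^\infty_tH^1_x$. Write $r_n=r_n^{J^*}$, so that $\|r_n\|_3\to0$. It suffices to prove that every subsequence has a further subsequence along which $\|\nabla r_n\|_2\to0$.

By the \emph{frames} we mean the sequences $g_n^1,\dots,g_n^{J^*}$, together with $g_n^0=\mathrm{Id}$ when $T<\infty$. They are pairwise orthogonal. Passing to a subsequence, we may assume that in each frame the rescaled solutions \eqref{resc} converge weakly in $\SK$ to some $V^j$. By orthogonality,
\begin{equation}\label{bessel}
\sum_j\|\nabla V^j(0)\|_2^2\leq K^2.
\end{equation}
If $g_n$ is orthogonal to every frame, then $g_n^{-1}u(t_n)\wto0$ by \eqref{decomp}. In that case every limit of \eqref{resc} vanishes identically, by Lemma~\ref{L:mass}.

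Let $h_n$ be a bounded sequence, in $\dot H^1$ or in $L^2(\R^6;\C^6)$, such that $(g_n^j)^{-1}h_n\wto h^j$ in each frame. Define
\[
Dh_n=h_n-\sum_jg_n^jh^j.
\]
The operation $D$ is linear and commutes with $\nabla$, and $Dh_n$ tends weakly to zero in each frame. For two such sequences in $L^2$,
\begin{equation}\label{pyth}
(h_n,\tilde h_n)=\sum_j(h^j,\tilde h^j)+(Dh_n,D\tilde h_n)+o(1).
\end{equation}

Fix $\eta>0$, and apply Proposition~\ref{P:split} to $u(t_n+\cdot)$. This produces $w_n^\pm$, $\Psi_n^\pm$, $X_n^\pm$, and $Y_n^\pm$. Their weak limits in the $j$th frame are $w^\pm[V^j]$, $\Psi^\pm[V^j]$, $X^\pm[V^j]$, and $Y^\pm[V^j]$. From \eqref{bounds}, \eqref{bessel}, and \eqref{pyth},
\begin{equation}\label{DXY}
\limsup_{n\to\infty}\|DX_n^\pm\|_2\leq\eta K,\qquad\limsup_{n\to\infty}|(DY_n^+,DY_n^-)|\leq2\eta K^2.
\end{equation}

Next we claim that $g_n^{-1}D\Psi_n^\pm\wto0$ for every sequence $g_n\in G$. Along a subsequence, either $(g_n^j)^{-1}g_n$ converges for some $j$, or $g_n$ is orthogonal to every frame. In the first case the claim holds by the definition of $D$. In the second it follows from the weak continuity of $\Psi^\pm$ and from $\Psi^\pm[0]=0$. By Lemma~\ref{L:G}, therefore, $\|D\Psi_n^\pm\|_3\to0$. Hence
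\[
\|\nabla D\Psi_n^\pm\|_2^2=\langle D\Psi_n^\pm,\Psi_n^\pm\rangle+o(1),\qquad|\langle D\Psi_n^\pm,\Psi_n^\pm\rangle|\leq\|D\Psi_n^\pm\|_3\|\Delta\Psi_n^\pm\|_{3/2}\to0.
\]

Thus $DY_n^\pm=\nabla Dw_n^\pm-DX_n^\pm+o(1)$ in $L^2$. Since $\limsup\|\nabla Dw_n^\pm\|_2\leq2K$, the bounds \eqref{DXY} give
\[
\limsup_{n\to\infty}|\langle Dw_n^+,Dw_n^-\rangle|\leq(6\eta+\eta^2)K^2.
\]
The left side does not depend on $\eta$, so
\begin{equation}\label{orth}
\langle Dw_n^+,Dw_n^-\rangle\to0.
\end{equation}

It remains to identify the two factors. We have $w_n^+=u(t_n)-e^{it_n\Delta}u_+$, so $Dw_n^+=r_n$. With $h=u_+-u_0$ we have $w_n^-=w_n^++e^{it_n\Delta}h$, and so
\[
\langle Dw_n^+,Dw_n^-\rangle=\|\nabla r_n\|_2^2+\langle r_n,D(e^{it_n\Delta}h)\rangle.
\]
If $T<\infty$, then $D(e^{it_n\Delta}h)=(e^{it_n\Delta}-e^{iT\Delta})h\to0$ in $\dot H^1$. If $T=\infty$, then $D(e^{it_n\Delta}h)=e^{it_n\Delta}h$, and
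\[
\langle r_n,e^{it_n\Delta}h\rangle=\langle e^{-it_n\Delta}u(t_n)-u_+,h\rangle-\sum_{j=1}^{J^*}\langle U^j(0),(g_n^j)^{-1}e^{it_n\Delta}h\rangle\to0.
\]
In both cases \eqref{orth} gives $\|\nabla r_n\|_2\to0$. This proves Theorem~\ref{T:six}. \qed

\end{document}
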